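\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Word maps and expansion]{Word maps and expansion in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which group words are expanders on the finite simple groups $\Gamma$ of Lie type of bounded rank, the Suzuki and Ree groups excepted. If $w$ is not conjugate to a power of a single letter, then $|w(A_1,\dots,A_s)|\geq |\Gamma|/C$ for all subsets with $|A_j|\geq C|\Gamma|^{1-\epsilon}$. For the remaining words this is false. The case $A_j=\Gamma$ is a theorem of Larsen, and the case $w=xy$ is due to Gowers.

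It is also shown that, up to a power saving, the distribution of $w(a_1,\dots,a_s)$ is unchanged when the $a_j$ are conjugated independently at random. No assumption is made on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group and $w$ an element of the free group on the letters $X_1,\dots,X_s$. For subsets $A_1,\dots,A_s$ of $\Gamma$ put
$$w(A_1,\dots,A_s)=\{w(a_1,\dots,a_s):a_j\in A_j\}.$$
We are interested in words for which this set must fill a fixed proportion of $\Gamma$, even when the densities of the $A_j$ tend to zero. (We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\leq CY$. The constant $C$ may depend on the word, the rank of the group and the degrees of the polynomials involved, but never on the finite field or the sets.)

For polynomials the corresponding question has a long history. Elekes and R\'onyai (\cite{ER}) showed that a real polynomial $P(x,y)$ expands unless it has one of the forms
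$$Q(\varphi_1(x)+\varphi_2(y)),\qquad Q(\varphi_1(x)\varphi_2(y)).$$
Elekes and Szab\'o (\cite{ES}) and Bays and Breuillard (\cite{BB}) extended this to sets in general position on complex varieties. In finite fields, after work of Bukh and Tsimerman (\cite{BT}), Tao (\cite{Ta15}) proved that in large characteristic every polynomial not of these forms satisfies
$$|P(A,B)|\gtrsim q\quad\text{whenever}\quad |A||B|\geq Cq^{2-1/8}.$$
For results in more variables see Arala and Chow (\cite{AC}). Tao's method applies to varieties of higher dimension, provided that $P(x,y)$, $P(x,y')$, $P(x',y)$, $P(x',y')$ are algebraically independent. This condition fails already for multiplication in a group.

For words, much is known when the variables range over the whole group. Borel (\cite{Bo}) proved that a non-trivial word map on a semisimple algebraic group is dominant. From this Larsen (\cite{Lar}) deduced that
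$$|w(\Gamma,\dots,\Gamma)|\gtrsim|\Gamma|$$
for finite simple groups of Lie type of bounded rank. The values are almost uniformly distributed for the commutator, by Garion and Shalev (\cite{GS}), and for a product of two non-trivial words in disjoint letters, by Larsen, Shalev and Tiep (\cite{LST}).

For arbitrary sets the known results concern particular words. If $\Gamma$ is simple of Lie type over $\F_q$, then the work of Gowers (\cite{Go}) and of Babai, Nikolov and Pyber (\cite{BNP}) gives
$$|AB|\gtrsim|\Gamma|\quad\text{whenever}\quad |A||B|\geq |\Gamma|^2/q.$$
The word $X_2X_1^{-1}X_2$ corresponds to three-term progressions, which were treated by Tao (\cite{Ta13}) for $\mathrm{SL}_n$ and by Bhangale, Harsha and Roy (\cite{BHR}) for all quasirandom groups. Gowers and Viola (\cite{GV}) and Shalev (\cite{Sh}) handled interleaved products, where the variables may be dependent but each occurs once. These arguments all use the shape of the word.

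In the next definition the term ``moderate expander'' is that of Hart, Li and Shen (\cite{HLS}), and we allow distinct sets as in \cite{Ta15}.

\begin{definition}
Let $w$ be a word in $X_1,\dots,X_s$.
\begin{itemize}
\item It is a \emph{moderate expander} on a family of groups if there are $\epsilon,C>0$ such that $|w(A_1,\dots,A_s)|\geq|\Gamma|/C$ for every $\Gamma$ in the family and all subsets with $|A_j|\geq C|\Gamma|^{1-\epsilon}$.
\item It is \emph{degenerate} if it is conjugate in the free group to $X_j^a$ for some $j$ and some $a\in\mathbb Z$.
\end{itemize}
\end{definition}

A degenerate word cannot enlarge a union of conjugacy classes. The natural question is whether there is any other obstruction. As far as we know this has been open even for $\mathrm{PSL}_2(q)$. We show in Theorem \ref{main} and Corollary \ref{classification} that there is none: \emph{on the finite simple groups of Lie type of a given rank, other than the Suzuki and Ree groups, a word is a moderate expander if and only if it is non-degenerate.} Section 2 gives a criterion for expansion which is valid in every dimension, and Section 3 verifies it for words.

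\section{Expansion estimates for polynomial maps}

Fix a sequence of finite fields $\F_q$ with $q\to\infty$, and a non-principal ultrafilter. The ultraproduct $\kk$ is an uncountable perfect field. Let $K$ be its algebraic closure. As in \cite{Ta15}, a variety or morphism over $\kk$ is represented by a sequence of varieties or morphisms over $\F_q$ of bounded complexity. Dimension, dominance and geometric irreducibility are inherited by almost all members of the sequence. Estimates are asserted for almost all members, with constants which may depend on the varieties over $\kk$ but not on the functions that occur. By the Lang--Weil bound a variety of dimension $d$ has $O(q^d)$ points, and it has $(1+o(1))q^d$ points if it is geometrically irreducible.

Let $V$ be a geometrically irreducible affine variety over $\kk$ of positive dimension which is rational over $K$. Let $P:V^s\to\mathbb A^l$ be a morphism over $\kk$, where $s\geq2$, and put $n=s\dim V$.

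\begin{definition}
The map $P$ is \emph{special} if there are non-zero rational functions $\varphi_1,\dots,\varphi_s\in K(V)$, not all constant, such that
$$\varphi_1(x_1)+\dots+\varphi_s(x_s)\quad\text{or}\quad\varphi_1(x_1)\cdots\varphi_s(x_s)$$
is algebraic over $K(P(x_1,\dots,x_s))$.
\end{definition}

\subsection{Algebraic independence}

We work in an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. For tuples or subfields $a,b,\dots$ let $\cl{a,b,\dots}$ be the algebraic closure of $K(a,b,\dots)$. Let $\dim(a/b)$ be the transcendence degree of $\cl{a,b}$ over $\cl b$, and $\dim a=\dim(a/K)$. All these dimensions will be finite. We call $a$ and $b$ \emph{independent over $c$} if $\dim(a/b,c)=\dim(a/c)$. In that case $\cl{a,c}\cap\cl{b,c}=\cl c$. If $c$ is not mentioned, it is $K$. The following facts are standard.

\begin{lemma}\label{fields}
Let $M,M'$ and $M_i\subset M$ be algebraically closed fields containing $K$.
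\begin{enumerate}
\item If $\dim(a/M)=\dim(a/M')=\dim(a/M,M')$, then this number is also $\dim(a/M\cap M')$.
\item If $\xi$ is independent of $\cl{M,M'}$, then
$$\cl{M,\xi}\cap\cl{M',\xi}=\cl{M\cap M',\xi}.$$
\item Let $H$ be a commutative algebraic group over $K$, and let $\xi$ be independent of $M$. If $t\in H(M)$ is a finite sum of points $g_i\in H(\cl{M_i,\xi})$, then it is a sum of points $g_i'\in H(M_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the loci of $a$ over the three fields coincide, so their smallest field of definition lies in $M\cap M'$. For (2), apply (1) to $(a,\xi)$ with $a$ in the left side. In (3) the coordinates of $g_i$ satisfy non-zero polynomial equations over $M_i[\xi]$. These equations together with $\sum g_i=t$ remain solvable, with non-zero leading coefficients, when $\xi$ moves in a dense open subset of its locus over $M$. That locus is defined over $K$, so we may move $\xi$ to a $K$-point.
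\end{proof}

We also need Hrushovski's group configuration theorem. Its use in expansion problems is familiar from \cite{BB}.

\begin{theorem}[{\cite[Theorem 5.4.5]{Pi}, \cite[Theorem 3.1]{BB}}]\label{config}
Let $M_1$, $M_2$, $M_3$, $M_{12}$, $M_{23}$, $M_{123}$ be pairwise independent algebraically closed extensions of $K$, each of dimension $d$ and together of dimension $3d$. Suppose that the triples with indices $(1,2,12)$, $(2,3,23)$, $(12,3,123)$ and $(1,23,123)$ have dimension $2d$. Then there are a connected algebraic group $H$ over $K$ and independent generic points $a,b,c$ of $H$ such that the six fields are $\cl a$, $\cl b$, $\cl c$, $\cl{ab}$, $\cl{bc}$, $\cl{abc}$.
\end{theorem}

\subsection{Common invariants}

Let $S$ be a finite set of \emph{vertices}, each with a colour from $\{1,\dots,s\}$, and let $x_v$ $(v\in S)$ be independent generic points of $V$. Write $x_A=(x_v)_{v\in A}$. An \emph{edge} is a set $e$ consisting of one vertex of each colour. For a set $A$ containing an edge define
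$$I_A=\bigcap_{e\subset A}\cl{L_e,x_{A\setminus e}},\qquad\text{where } L_e=\cl{P(x_e)}.$$
Thus $I_A$ consists of the algebraic functions of $x_A$ which stay constant when any one $x_e$ moves along a fibre of $P$.

\begin{lemma}\label{grid}
Suppose that $P$ is not special. If $T$ has $m=3^{n^2}n$ vertices of each colour, then $I_T=K$.
\end{lemma}

\begin{proof}
\emph{Step 1: first properties.} Let $v\in e$. By linear disjointness, an automorphism $\sigma$ of $\cl{x_v}$ over $K(x_v)$ extends to an automorphism of $\Omega$ which is the identity on $\cl{x_{e\setminus v}}$. It therefore preserves $L_e$. So the minimal polynomial over $K(x_v)$ of an element of $\cl{x_v}\cap L_e$ has its coefficients in $L_e$. They are constant because $P$ is not special. Hence
\begin{equation}\label{single}
\cl{x_v}\cap L_e=K.
\end{equation}
By Lemma \ref{fields}(2),
\begin{equation}\label{mono}
I_B\subset\cl{I_A,x_{B\setminus A}}\qquad(A\subset B).
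\end{equation}
Using this twice, we have for disjoint $A$ and $B$
\begin{equation}\label{union}
I_{A\cup B}\subset\cl{I_A,x_B}\cap\cl{x_A,I_B}=\cl{I_A,I_B}.
\end{equation}

\emph{Step 2: if $A\subset B$ and $A$ has at least $n$ vertices of each colour, then $I_B$ is independent of $x_{B\setminus A}$.} Suppose first that $B=A\cup\{v\}$. Choose edges $e_1,\dots,e_n\subset B$ which contain $v$ and are otherwise disjoint, and put $r_i=x_{e_i\setminus v}$. Define $J_0=\cl{x_v}$ and
$$J_i=\cl{J_{i-1},r_i}\cap\cl{L_{e_i},r_1,\dots,r_{i-1}},\qquad d_i=\dim(x_v/J_i).$$
Since $r_i$ is independent of $(x_v,J_{i-1})$, we have
$$d_i\geq\dim(x_v/J_{i-1},J_i)=d_{i-1}.$$
If $d_i=d_{i-1}$, then Lemma \ref{fields}(1) gives $d_i=\dim(x_v/J_{i-1}\cap J_i)$. But by Lemma \ref{fields}(2) and \eqref{single},
$$J_{i-1}\cap J_i\subset\cl{x_v,r_1,\dots,r_{i-1}}\cap\cl{L_{e_i},r_1,\dots,r_{i-1}}=\cl{r_1,\dots,r_{i-1}},$$
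so that $d_i=\dim V$. Thus $d_i$ increases strictly until it reaches $\dim V$, and $J_n$ is independent of $x_v$. By induction and Lemma \ref{fields}(2), $I_B\subset\cl{J_i,x_{A\setminus(e_1\cup\dots\cup e_i)}}$ for each $i$. Hence $I_B$ is independent of $x_v$.

In general we add one vertex at a time. Suppose that $I_B$ is independent of $x_{B\setminus A}$, and let $v\notin B$. By \eqref{mono} the pair $(I_{B\cup v},x_v)$ is independent of $x_{B\setminus A}$. By the case just treated, $I_{B\cup v}$ is independent of $x_v$. This completes the induction.

Together with \eqref{mono}, Step 2 shows for such $A\subset B$ that
\begin{equation}\label{drop}
\dim I_B\leq\dim I_A,\quad\text{and equality implies }I_A\subset\cl{I_B,x_{B\setminus A}}.
\end{equation}
Taking $A$ with exactly $n$ vertices of each colour gives $\dim I_B\leq n^2$.

\emph{Step 3: a commutative group.} Assume that $I_T\neq K$. Split $T$ into three parts, each with a third of the vertices of every colour. If some part $A$ has $\dim I_A>\dim I_T$, replace $T$ by $A$ and repeat. This can happen at most $n^2-1$ times. We obtain disjoint sets $A,B,C$, each having the same number, at least $n$, of vertices of every colour, with
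$$\dim I_A=\dim I_B=\dim I_C=\dim I_{ABC}=d\geq1.$$
Here juxtaposition denotes union. By \eqref{drop}, $\dim I_D=d$ whenever $D\subset ABC$ contains one of $A,B,C$.

By Step 2 and \eqref{union}, Theorem \ref{config} applies to $I_A$, $I_B$, $I_C$, $I_{AB}$, $I_{BC}$, $I_{ABC}$. Let $H,a,b,c$ be as in that theorem. As in the abelian group configuration, a seventh field $J=I_{AC}$ forces $H$ to be commutative. Indeed $J\subset\cl{a,c}$, the field $J$ is independent of $a$, and $abc\in H(\cl{J,b})$. Let $(a',c')$ be a generic point of the locus of $(a,c)$ over $\cl{J,b}$, independent of $(a,c)$ over that field. Then $a'bc'=abc$. Moreover $(a,c)$, $(a',c')$ and $b$ are independent over $J$, so $b$ is generic over $(a,c,a',c')$. The identity therefore holds for all $b\in H$, and $a^{-1}a'$ is central. As $a$ and $a'$ are independent, $a^{-1}a'$ is generic. Hence $H$ is commutative, and we write it additively.

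\emph{Step 4: separating the variables.} Let $A\subset D\subset AC$ and $\xi=x_{D\setminus A}$. By \eqref{drop} we have $a\in H(\cl{I_D,\xi})$ and $a+b\in H(\cl{I_{DB},\xi})$. By Step 2, $\xi$ is independent of $\cl{I_D,x_B}$, which contains $I_{DB}$ and $\cl b$. Applying Lemma \ref{fields}(3) to $b=(a+b)-a$ gives a point $g_D$ with
$$g_D\in H(I_D),\qquad g_D+b\in H(I_{DB}).$$
Fix such a point for each $D$, with $g_A=a$. If $e\subset C\setminus D$ is an edge, then by \eqref{union} the point $g_{D\cup e}-g_D$ is defined over both $\cl{I_D,L_e}$ and $\cl{I_{DB},L_e}$. Step 2 gives $I_D\cap I_{DB}=K$, so by Lemma \ref{fields}(2) this point lies in $H(L_e)$. Every partition $\mathcal M$ of $C$ into edges therefore gives an identity
\begin{equation}\label{matching}
g_{AC}-a=\sum_{e\in\mathcal M}t_e,\qquad t_e\in H(L_e).
\end{equation}
The left side is not in $H(K)$, since $I_{AC}$ is independent of $a$. Fix $\mathcal M$ and $e\in\mathcal M$ with $t_e\notin H(K)$. Since $n\geq s$, there is a second partition in which the vertices of $e$ lie in different edges. Comparing the two identities \eqref{matching} expresses $t_e$ as a sum of points of $H(\cl{x_v,x_{C\setminus e}})$, $v\in e$. By Lemma \ref{fields}(3),
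$$t_e=\sum_{v\in e}\gamma_v,\qquad \gamma_v\in H(\cl{x_v}).$$

For $\sigma$ as in Step 1, the point $\sigma\gamma_v-\gamma_v=\sigma t_e-t_e$ lies in $H(K)$ by \eqref{single}. For each $v$ these differences form a finite subgroup. Divide $H$ by the sum of these subgroups and, in positive characteristic, apply a power of Frobenius. We may then assume that $\gamma_v\in H(K(x_v))$, so that each $\gamma_v$ is a rational map from $V$ to $H$. Translate these maps so that their images contain $0$, and replace $H$ by the non-trivial connected subgroup which the images generate. A rational variety has no non-constant rational map to an abelian variety, so $H$ is linear by Chevalley's structure theorem. Thus $H$ maps onto $\mathbb G_a$ or $\mathbb G_m$. The images of the $\gamma_v$ show that $P$ is special, a contradiction.
\end{proof}

\subsection{Cauchy--Schwarz on varieties}

In this subsection a \emph{point} is a tuple $z$ from $\Omega$ whose locus $Z$ over $\kk$ is geometrically irreducible. A \emph{copy} of $z$ is a tuple with the same locus. For a bounded function $\phi$ on $Z(\F_q)$ put
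$$\E_z\phi=q^{-\dim z}\sum_{Z(\F_q)}\phi.$$
If $u$ is a subtuple of $z$, let $\E_{z|u}\phi$ be the function of $u$ obtained by summing $\phi$ over the fibre and dividing by $q^{\dim(z/u)}$. We set it equal to $0$ where the fibre has dimension greater than $\dim(z/u)$. It is then bounded. Proper subvarieties contribute $O(1/q)$, so for bounded $\psi$
\begin{equation}\label{fubini}
\E_z[\phi\,\psi(u)]=\E_u[\psi\,\E_{z|u}\phi]+O(1/q).
\end{equation}
For the same reason we may append rational functions of $z$ to $z$.

\begin{lemma}\label{glue}
Let $z,z'$ be points with a common subtuple $u$. There is a finite list of points $(z,z'')$ such that for all bounded $\phi,\phi'$
$$\E_z[\phi\,\E_{z'|u}\phi']=\sum_{(z,z'')}\E_{(z,z'')}[\phi(z)\phi'(z'')]+O(1/q).$$
In each of them $z''$ is a copy of $z'$ which shares $u$ with $z$ and is independent of $z$ over $u$.
\end{lemma}

\begin{proof}
Put $D=\dim z+\dim(z'/u)$. The left side is $q^{-D}$ times a sum over the fibre product of the two loci, with the exceptional fibres of $z'$ removed. This set has dimension at most $D$, and the generic point of a component of dimension $D$ has the stated form. A $\kk$-component which has smaller dimension, or is not geometrically irreducible, has $O(q^{D-1})$ points.
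\end{proof}

We refer to this operation as \emph{attaching} a copy of $z'$ along $u$.

A \emph{system} on a coloured set $S$ is a point $z$ with two subtuples $x$ and $y$, where $x=(x_v)_{v\in S}$ consists of independent generic points of $V$. Its \emph{core} is $\CC=\cl x\cap\cl y$. An edge $e$ is \emph{good} if $\CC\subset\cl{L_e,x_{S\setminus e}}$. Given $f_1,\dots,f_s:V(\F_q)\to[-1,1]$, let $f(x)$ be the product of the values $f_j(x_v)$ over $v\in S$, where $j$ is the colour of $v$. The \emph{bias} of the system is
$$\beta=\sup_{|h|\leq1}|\E_z[f(x)h(y)]|.$$
By \eqref{fubini} and Cauchy--Schwarz,
\begin{equation}\label{cs}
\beta^2\lesssim|\E_z[f(x)h(y)]|+1/q,\qquad\text{where } h=\E_{z|y}f.
\end{equation}

The lists of systems in the next two lemmas do not depend on the $f_j$. The first lemma exchanges one coordinate between two copies of $x$. Such exchanges occur in the box norm arguments of \cite{BT,Ta15}, and in the swap norm of Bhangale, Khot, Liu and Minzer (\cite{BKLM}).

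\begin{lemma}\label{double}
Consider a system on $S$ with bias $\beta$, and let $v\in S$. Let $S'$ be a disjoint copy of $S$ and $v'$ the copy of $v$. There are finitely many systems on $S\cup S'$, with biases $\beta_i$, such that
$$\beta^8\lesssim\max_i\beta_i+1/q.$$
If $e$ is good in the given system, then $e$ is good in each new system. If also $v\in e$, then so is the edge obtained by replacing $v$ with $v'$.
\end{lemma}

\begin{proof}
Enlarge $y$ so that $\kk(y)$ is algebraically closed in $\kk(z)$. This leaves the core unchanged and does not decrease the bias, apart from an error $O(1/q)$. The locus of $z$ over $\kk(y)$ is now geometrically irreducible. Let $h$ be as in \eqref{cs}, put $\tilde h=\E_{z|x}h$, and write $x=(x_v,r)$. By \eqref{fubini} we have $\beta^2\lesssim|\E_x[f\tilde h]|+1/q$. As $f$ is a function of $x_v$ times a function of $r$, two applications of Cauchy--Schwarz give
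$$\beta^8\lesssim\E_{(x^1,x^2)}\big[\tilde h(x^1)\tilde h(x^2)\tilde h(x^3)\tilde h(x^4)\big]+1/q.$$
Here $x^1=(x_v,r)$ and $x^2=(x_{v'},r')$ are independent copies of $x$, while $x^3=(x_{v'},r)$ and $x^4=(x_v,r')$.

We expand the right side by Lemma \ref{glue}. First attach copies $z^1,\dots,z^4$ of $z$ along $x^1,\dots,x^4$. Then expand $h(y^1)$ and $h(y^2)$ by attaching copies $z^5$ and $z^6$ along $y^1$ and $y^2$. The result is a finite sum of averages of
$$f(x^5)f(x^6)\,h(y^3)h(y^4).$$
Each of them is bounded by a constant times the bias of the system with $x^*=(x^5,x^6)$ and $y^*=(y^3,y^4)$. These are the new systems. By construction:
\begin{itemize}
\item $z^i$ is independent of $z^{i+1}$ for $i=1,3,5$;
\item $(z^3,z^4)$ is independent of $(z^1,z^2)$ over $(x^1,x^2)$;
\item $(z^5,z^6)$ is independent of $(z^1,\dots,z^4)$ over $(y^1,y^2)$.
\end{itemize}

Let $\CC^*$ be the new core and $\CC^i=\cl{x^i}\cap\cl{y^i}$. The third property gives $\CC^*\subset\cl{y^1,y^2}$. Since also $\CC^*\subset\cl{y^3,y^4}$, the second gives $\CC^*\subset\cl{x^1,x^2}=\cl{x^3,x^4}$. By the first and Lemma \ref{fields}(2),
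$$\CC^*\subset\cl{x^1,x^2}\cap\cl{y^1,y^2}\subset\cl{x^1,x^2}\cap\cl{\CC^1,z^2}=\cl{\CC^1,x^2}.$$
In the same way $\CC^*\subset\cl{\CC^3,x^4}$. These two inclusions give the required goodness, except that $(x^1,x^2)$ appears in place of $x^*$. Now $(z^1,z^2)$ and $(z^5,z^6)$ are generic points over $\cl{y^1,y^2}$ of the same product of two irreducible fibres. So an automorphism of $\Omega$ over $\cl{y^1,y^2}$ takes $(x^1,x^2)$ to $x^*$. It fixes $\CC^*$, and the lemma follows.
\end{proof}

\begin{lemma}\label{reflect}
Consider a system with bias $\beta$ and core $\CC$. There are finitely many systems with the same $x$, and with biases $\beta_i$, such that
$$\beta^{2^{\dim x}}\lesssim\max_i\beta_i+1/q.$$
In each of them the core is contained in $\CC$, and the two distinguished subtuples are independent over the core.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are not independent over $\CC$. Expand \eqref{cs} by attaching a copy $z'$ of $z$ along $y$. This bounds $\beta^2$ in terms of the biases of finitely many systems in which $x'$ takes the place of $y$. Since $x$ and $x'$ are independent over $y$, the new core lies in $\CC$, and
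$$\dim(x/x')\geq\dim(x/x',y)=\dim(x/y).$$
Suppose that equality holds. The field $\CC'=\cl{x'}\cap\cl y$ has the same dimension as $\CC$, and Lemma \ref{fields}(1) gives
$$\dim(x/y)=\dim(x/\CC')\geq\dim x-\dim\CC=\dim(x/\CC).$$
This contradicts our assumption. Hence the operation increases $\dim(x/y)$, and it can be repeated at most $\dim x$ times.
\end{proof}

\subsection{Non-special maps}

We use the following two results on definable sets of bounded complexity in finite fields.

\begin{theorem}[Chatzidakis--van den Dries--Macintyre \cite{CDM}]\label{cdm}
For each formula $\phi(x,y)$ in the language of rings there is a finite set of pairs $(d,\mu)$, with $d\geq0$ an integer and $\mu>0$, such that every non-empty set $\{x:\phi(x,b)\}$ over $\F_q$ has $\mu q^d+O(q^{d-1/2})$ elements for one of these pairs. The parameters $b$ belonging to a given pair are defined by a formula independent of $q$.
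\end{theorem}

The second is Tao's algebraic regularity lemma. It was extended to all characteristics by Pillay and Starchenko, and also by Hrushovski and by Tao.

\begin{theorem}[{\cite[Lemma 5]{Ta15}, \cite[Corollary 1.3]{PS}}]\label{reg}
Let $U$, $U'$ and $E\subset U\times U'$ be definable sets of bounded complexity over $\F_q$. There are partitions of $U$ and $U'$ into $O(1)$ definable sets $U_i$ and $U_j'$ of bounded complexity, and numbers $d_{ij}\in[0,1]$, such that for all $A\subset U_i$ and $B\subset U'_j$
$$|E\cap(A\times B)|=d_{ij}|A||B|+O(q^{-1/4}|U||U'|).$$
\end{theorem}

\begin{theorem}\label{criterion}
Suppose that $P$ is not special. There are $\delta\in(0,1)$, depending only on $s$ and $\dim V$, and a partition of $V(\F_q)$ into $O(1)$ cells, each of size $\gtrsim q^{\dim V}$, with the following property. If $h,f_1,\dots,f_s$ take values in $[-1,1]$ and some $f_j$ has mean zero on every cell, then
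$$\Big|\sum_{x\in V(\F_q)^s}h(P(x))f_1(x_1)\cdots f_s(x_s)\Big|\lesssim q^{n-\delta}.$$
\end{theorem}

\begin{proof}
Start with the system on a single edge in which $y=P(x)$. This edge is good, and we have to bound the bias $\beta$ of this system. If all edges in a set of vertices are good, Lemma \ref{double} lets us add a vertex of any colour to the set while keeping this property. After $s(m-1)$ applications we have systems containing a set $T$, with $m$ vertices of each colour, all of whose edges are good. By Lemmas \ref{fields}(2) and \ref{grid} their cores lie in
$$\cl{I_T,x_{S\setminus T}}=\cl{x_{S\setminus T}}.$$
Now apply Lemma \ref{reflect}. We obtain
\begin{equation}\label{final}
\beta^N\lesssim\max_i\beta_i+1/q,
\end{equation}
where $N$ depends only on $s$ and $\dim V$. In each of the finitely many final systems, $x$ and $y$ are independent over a subfield of $\cl{x_{S\setminus T}}$.

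Take one of them, and a vertex $v\in T$ of colour $j$. Then $x_v$ is independent of $u=(x_{S\setminus v},y)$. By \eqref{fubini},
$$\beta_i\leq\sup_{|h'|\leq1}\big|\E_{x_v}\E_u[\rho(x_v,u)f_j(x_v)h'(u)]\big|+O(1/q),\qquad\rho=\E_{z|(x_v,u)}1.$$
By Theorem \ref{cdm}, $\rho$ differs by $O(q^{-1/2})$ from a bounded linear combination of $O(1)$ indicators of definable sets. Apply Theorem \ref{reg} to each of these sets, for all $i$ and $j$, and take the common refinement of the resulting partitions of $V(\F_q)$. By Theorem \ref{cdm} each cell has either $\gtrsim q^{\dim V}$ or $O(q^{\dim V-1})$ points. Merge the cells of the second kind into one of the first kind.

If $f_j$ has mean zero on every cell, then its sum over any part of the original partitions is $O(q^{\dim V-1})$. Theorem \ref{reg} extends from sets to bounded functions by convexity, so $\beta_i\lesssim q^{-1/4}$ for all $i$. By \eqref{final} we may take $\delta=1/(4N)$.
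\end{proof}

\section{On the expander $w(x_1,\dots,x_s)$ in groups of Lie type}

Let $G$ be a simply connected, absolutely almost simple algebraic group of rank $r$ over $\F_q$, split or not, and let $\Gamma=G(\F_q)$. With finitely many exceptions $\Gamma/Z(\Gamma)$ is simple. All finite simple groups of Lie type other than the Suzuki and Ree groups arise in this way. Our main result is the following.

\begin{theorem}\label{main}
Let $w$ be a non-degenerate word in $s$ letters. Let $A_1,\dots,A_s\subset\Gamma$ be non-empty and put $\alpha=\prod_j(|A_j|/|\Gamma|)$. Choose $a_j\in A_j$ and $g_j\in\Gamma$ uniformly and independently. Let $\mu$ and $\mu^\natural$ be the distributions of
$$w(a_1,\dots,a_s)\quad\text{and}\quad w(g_1a_1g_1^{-1},\dots,g_sa_sg_s^{-1}).$$
There is $\delta=\delta(r,s)>0$ such that for every $B\subset\Gamma$
\begin{enumerate}
\item $\mu(B)\lesssim |B|/|\Gamma|+q^{-\delta}/\alpha$,
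\item $|\mu(B)-\mu^\natural(B)|\lesssim q^{-\delta}/\alpha$.
\end{enumerate}
In particular, if $\alpha\geq Cq^{-\delta}$ then
$$|w(A_1,\dots,A_s)|\gtrsim|\Gamma|.$$
Here $C$ and the implied constants depend only on $w$ and $r$.
\end{theorem}

Besides Theorem \ref{criterion}, the proof uses two classical results.

\begin{theorem}[Borel \cite{Bo}]\label{borel}
If $w\neq1$ and $G$ is connected and semisimple, then $w:G^s\to G$ is dominant.
\end{theorem}

\begin{theorem}[Landazuri--Seitz \cite{LS}]\label{quasi}
For large $q$, every non-trivial irreducible complex representation of $\Gamma$ has dimension at least $(q-1)/2$.
\end{theorem}

The next three lemmas show that word maps are not special. In them $w$ is non-degenerate, $G$ is simply connected and almost simple over $K$, and $x=(x_1,\dots,x_s)$ is a generic point of $G^s$. Modules are rational and finite-dimensional, and may be defined over $\Omega$. Since $G$ is perfect, it acts trivially on any module whose composition factors are all trivial. The first lemma is a ping-pong argument of the kind used by Tits (\cite{Ti}).

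\begin{lemma}\label{pingpong}
Let $W$ be a $G$-module with exactly one non-trivial composition factor, counted with multiplicity, and let $u_1,\dots,u_s\in W$. For $g\in G(\Omega)^s$ put $w^g=w(g_1x_1g_1^{-1},\dots,g_sx_sg_s^{-1})$.
\begin{enumerate}
\item The trace of $w^g$ on $W$ is a non-constant function of $g$.
\item If $u_j$ is an eigenvector of $x_j$ and is not fixed by $G$, then for some $g$ the vector $g_ju_j$ is not an eigenvector of $w^g$.
\item If $x_ju_j=u_j$ for all $j$ and some $u_j$ is not fixed by $G$, then for some $g$ the vector $\sum_j g_ju_j$ is not fixed by $w^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a maximal torus and a Borel subgroup over $K$, and a cocharacter $\nu$ which is positive on the positive roots. The highest and lowest weight spaces of $W$ are lines. Let them be spanned by $e_+$ and $e_-$, with coordinate functionals $e_+^*$ and $e_-^*$. For an indeterminate $\varepsilon$ we have
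$$\nu(\varepsilon^{-1})=\varepsilon^{-m_+}\big(e_+e_+^*+O(\varepsilon)\big),\qquad \nu(\varepsilon)=\varepsilon^{-m_-}\big(e_-e_-^*+O(\varepsilon)\big),$$
where $m_\pm>0$. The function $e_-^*(ke_+)$ vanishes at $k=1$ and is non-zero on the big Bruhat cell. Similarly $e_+^*(ke_-)$ is non-zero on the big cell of the opposite Borel subgroup. So $e_+^*(x_j^ae_-)\neq0$ for $a\neq0$, because $x_j^a$ is generic over $K$.

Let $J$ be the set of $j$ for which $u_j$ is not fixed by $G$. For $j\in J$ the submodule generated by $u_j$ contains $e_+$. Replace each pair $(x_j,u_j)$ by its image under an independent generic element of $G$. We may then assume that $e_+^*(u_j)\neq0$ for $j\in J$.

Take $g_j=k_j\nu(\varepsilon^{-1})$, with the $k_j$ generic and independent of all the data. Then
\begin{align*}
g_ju_j&=\varepsilon^{-m_+}\big(e_+^*(u_j)\,k_je_++O(\varepsilon)\big),\\
g_jx_j^ag_j^{-1}&=\varepsilon^{-m_+-m_-}\big(e_+^*(x_j^ae_-)\,k_je_+e_-^*k_j^{-1}+O(\varepsilon)\big).
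\end{align*}
Write $w=X_{i_1}^{a_1}\cdots X_{i_\ell}^{a_\ell}$ with non-zero exponents and distinct consecutive indices. Since $e_-^*(k_i^{-1}k_je_+)\neq0$ for $i\neq j$, we get
\begin{equation}\label{lead}
w^g=\varepsilon^{-\ell(m_++m_-)}\big(\kappa\,k_{i_1}e_+e_-^*k_{i_\ell}^{-1}+O(\varepsilon)\big),\qquad\kappa\neq0.
\end{equation}
This formula holds for every non-trivial word.

(1) As $w$ is non-degenerate, we may conjugate it so that $i_1\neq i_\ell$. The leading term of \eqref{lead} then has non-zero trace.

(2) The element $g_jx_jg_j^{-1}$ preserves the line through $g_ju_j$. So we may delete the powers of $X_j$ from both ends of $w$, which leaves a non-trivial word with $i_1,i_\ell\neq j$. The leading term of $w^gg_ju_j$ is then a non-zero multiple of $k_{i_1}e_+$. This is not proportional to $k_je_+$.

(3) We may discard the $u_j$ with $j\notin J$, and by (2) we may assume $|J|\geq2$. The sum
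$$\sum_{j\in J}e_+^*(u_j)\,e_-^*(k_{i_\ell}^{-1}k_je_+)$$
is non-zero, since it is a non-constant function of $k_j$ for $j\in J\setminus\{i_\ell\}$. By \eqref{lead}, applying $w^g$ to $\sum g_ju_j$ increases the order of the pole at $\varepsilon=0$.
\end{proof}

Let $\pi:G\to\mathbb A^r$ be the quotient of $G$ by conjugation. Its generic fibres are conjugacy classes. We next show that Theorem \ref{borel} survives when the classes of the variables are prescribed. The induction follows Borel's.

\begin{lemma}\label{classes}
The point $w(x)$ is independent of $(\pi(x_1),\dots,\pi(x_s))$.
\end{lemma}

\begin{proof}
Put $R=\cl{\pi(x_1),\dots,\pi(x_s)}$. Simultaneous conjugation of the $x_j$ moves $w(x)$ through its whole class. So it is enough to show that the map
$$x\mapsto(\pi(x_1),\dots,\pi(x_s),\pi(w(x)))$$
is dominant. Let $Y$ be the closure of its image, which is irreducible.

Suppose first that $G=\mathrm{SL}_N$. By Lemma \ref{pingpong}(1) for the standard module, $\operatorname{tr}w(x)\notin R$. This settles $N=2$. For $N\geq3$ substitute block matrices $\operatorname{diag}(t_jx_j',t_j^{1-N})$ with $x_j'\in\mathrm{SL}_{N-1}$. By induction their images form a set of dimension
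$$s+(s+1)(N-2)=(s+1)(N-1)-1.$$
If $Y$ is not the whole space, this set is dense in $Y$. Then for generic $x$ the matrix $w(x)$ has an eigenvalue $\lambda_1^{b_1}\cdots\lambda_s^{b_s}$, where $\lambda_j$ is an eigenvalue of $x_j$ and $b_j$ is the exponent sum of $X_j$ in $w$. If all $b_j$ vanish, this contradicts Theorem \ref{borel}. Suppose instead that $b_1\neq0$, say. Automorphisms over $K(x)$ take $\lambda_1$ to every eigenvalue of $x_1$ while fixing the other $\lambda_j$. This produces $N$ distinct eigenvalues of $w(x)$, all in $R$. Hence $\operatorname{tr}w(x)\in R$, again a contradiction.

In general $G$ has a semisimple subgroup of the same rank with all its simple factors of type $A$ (\cite{Bo}; see also \cite[Lemma 4]{Lar}). So there is a homomorphism $\prod_i\mathrm{SL}_{N_i}\to G$ which induces a finite surjective map between the quotients by conjugation. Dominance for $G$ follows.
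\end{proof}

\begin{lemma}\label{notspecial}
The map $w:G^s\to G$ is not special.
\end{lemma}

\begin{proof}
By Theorem \ref{borel}, $w(x)$ lies in a unique maximal torus $T_w$. Suppose that $\theta\in K(x)$ is algebraic over $K(w(x))$. Conjugating $x$ by $t\in T_w$ does not change $w(x)$, so $\theta(txt^{-1})$ takes finitely many values. As $T_w$ is connected,
\begin{equation}\label{torus}
\theta(txt^{-1})=\theta(x)\qquad(t\in T_w)
\end{equation}
wherever the left side is defined.

\emph{Step 1: if $\varphi\in K(G)$ and $\varphi(x_j)\in\cl{w(x)}$, then $\varphi$ is constant.} Take $j=1$. Let $H$ be the stabilizer, under right translation, of the rational function $g\mapsto\varphi(gx_1g^{-1})$. It is a closed subgroup of $G$, defined over $\cl{x_1}$, and it contains $x_1$. Applying \eqref{torus} to a generic conjugate of $x$ shows that $T_w\subset H$, so $w(x)\in H$. Since $x_2,\dots,x_s$ are generic over $x_1$, we have
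\begin{equation}\label{trapped}
w(x_1,y_2,\dots,y_s)\in H\qquad\text{for all }y_2,\dots,y_s\in G(\Omega).
\end{equation}

Suppose that $H\neq G$. By Chevalley's theorem some $G$-module $W$ contains a line $\ell$ which is stable under $H$ but not under $G$. Take $W$ of least dimension, and let $W_0$ be an irreducible submodule. Either $\ell\subset W_0$, or by minimality the image of $\ell$ in $W/W_0$ is $G$-stable. In both cases $W=W_0+\ell$, so $W$ has exactly one non-trivial composition factor. By \eqref{trapped}, $w^g$ preserves $g_1\ell$ for every $g$. This contradicts Lemma \ref{pingpong}(2). Hence $H=G$, which means that $\varphi$ is a class function. It is constant by Lemma \ref{classes}.

\emph{Step 2: zeros and poles.} The ring $K[G]$ is factorial and its units are constant. Fix $j$, and call an irreducible $Q\in K[G]$ \emph{vertical} if $w$ is not dominant on the divisor $Q(x_j)=0$ in $G^s$. Then $Q(x_j)$ is a unit on the generic fibre of $w$, which is a normal integral affine scheme of finite type over $K(w(x))$. Its group of units, modulo those algebraic over $K(w(x))$, is finitely generated (\cite[Chapter 2, \S7]{La}). If there were infinitely many non-associate vertical $Q$, some non-constant product of their powers would lie in $\cl{w(x)}$, contrary to Step 1. So there are finitely many. Conjugation permutes their divisors, and $G$ is connected and has no non-trivial characters. Hence every vertical $Q$ is a class function.

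\emph{Step 3: conclusion.} Suppose that $\theta=\prod_j\varphi_j(x_j)$ or $\theta=\sum_j\varphi_j(x_j)$ is non-constant and algebraic over $K(w(x))$. It is enough to show that the $\varphi_j$ are class functions, since this contradicts Lemma \ref{classes}. The valuation of a prime divisor on which $w$ is dominant is trivial on $K(w(x))$. So $\theta$ has no zero or pole along such a divisor. For the product, it follows that all irreducible factors of the $\varphi_j$ are vertical, and we are done by Step 2.

For the sum, it follows that the denominators of the $\varphi_j$ are class functions. The simultaneous conjugates of $(\varphi_1,\dots,\varphi_s)$ therefore span a finite-dimensional rational $G$-module over $K$. For each member $(\psi_1,\dots,\psi_s)$ of this module, $\sum_j\psi_j(x_j)$ is algebraic over $K(w(x))$. Suppose that $G$ acts non-trivially. Choose a submodule $M$ with exactly one non-trivial composition factor, and define
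$$u_j(x_j)\in M^*\otimes\Omega,\qquad u_j(x_j):(\psi_1,\dots,\psi_s)\mapsto\psi_j(x_j).$$
The maps $u_j$ are defined on a conjugation-invariant open set and satisfy $u_j(gx_jg^{-1})=gu_j(x_j)$. In particular $x_j$ fixes $u_j(x_j)$. Some $u_j(x_j)$ is not fixed by $G$, since $M$ is non-trivial. By \eqref{torus} with $t=w(x)$, the element $w(x)$ fixes $\sum_j u_j(x_j)$. This is an identity in $x$, so it remains true when each $x_j$ is replaced by $g_jx_jg_j^{-1}$. This contradicts Lemma \ref{pingpong}(3). So the action is trivial and the $\varphi_j$ are class functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many root systems of rank $r$, so we fix one. Let $\delta$ be given by Theorem \ref{criterion} for $s$ and $\dim G$. If (1) or (2) failed, there would be a sequence of counterexamples with constants tending to infinity, and hence with $q\to\infty$. The groups in such a sequence are split by extensions of degree at most $3$ and have bounded complexity. They define a simply connected almost simple group over $\kk$, which is a rational variety over $K$. It is therefore enough to prove (1) and (2) in the setting of Section 2. By Lemma \ref{notspecial} we may apply Theorem \ref{criterion} with $V=G$ and $P=w$.

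Let $\Pi$ be the orthogonal projection of $L^2(\Gamma)$ which averages over the cells, and put
$$\Lambda(f_1,\dots,f_s)=|\Gamma|^{-s}\sum_{x\in\Gamma^s}1_B(w(x))f_1(x_1)\cdots f_s(x_s).$$
For functions bounded by $1$, replacing any $f_j$ by $\Pi f_j$ changes $\Lambda$ by $O(q^{-\delta})$. Since the cells have size $\gtrsim|\Gamma|$, we have $0\leq\Pi1_{A_j}\lesssim|A_j|/|\Gamma|$. Hence
$$\alpha\mu(B)=\Lambda(1_{A_1},\dots,1_{A_s})\lesssim\alpha\Lambda(1,\dots,1)+q^{-\delta}.$$
By Theorem \ref{borel} and \eqref{fubini}, $\Lambda(1,\dots,1)\lesssim|B|/|\Gamma|+1/q$. This proves (1). Taking $B=w(A_1,\dots,A_s)$ gives the last assertion of the theorem.

For (2) we use the multiplicity argument of \cite{Go}. The map $w$ commutes with simultaneous conjugation. So the replacement property of $\Pi$ is shared, with the same constant, by its conjugates $\Pi^g$ $(g\in\Gamma)$, and hence by their average $\overline\Pi$. The operator $\overline\Pi$ is positive semidefinite, has trace $O(1)$ and commutes with conjugation. On the orthogonal complement of the class functions, each of its eigenvalues has multiplicity at least $(q-1)/2$ by Theorem \ref{quasi}. Its norm there is therefore $O(1/q)$.

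Let $f_j^\natural$ be the average of $1_{A_j}$ over conjugacy classes. Then $\overline\Pi(1_{A_j}-f_j^\natural)$ has normalized $L^2$ norm $O(1/q)$. So replacing $1_{A_j}$ by $f_j^\natural$ changes $\Lambda$ by $O(q^{-\delta})$. Doing this for each $j$ in turn gives
$$\alpha\mu(B)=\Lambda(f_1^\natural,\dots,f_s^\natural)+O(q^{-\delta})=\alpha\mu^\natural(B)+O(q^{-\delta}).\qedhere$$
\end{proof}

\begin{corollary}\label{classification}
A word is a moderate expander on the simple groups $\Gamma/Z(\Gamma)$ of rank $r$ if and only if it is non-degenerate. The exponent $\epsilon$ may be taken to depend only on $r$ and $s$.
\end{corollary}

\begin{proof}
If $w$ is non-degenerate, apply Theorem \ref{main} to the preimages of the sets in $\Gamma$. Since $|\Gamma|\lesssim q^{\dim G}$, any $\epsilon\leq\delta/(s\dim G)$ will do.

Suppose that $w$ is conjugate to $X_j^b$. Centralizers in $G$ have dimension at least $r$, so every conjugacy class of the finite group has density $O(1/q)$. Hence there is a union $A$ of classes with density $(1+o(1))/\log q$. Then $w(A,\dots,A)\subset\{a^b:a\in A\}$, whose density tends to zero.
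\end{proof}

\begin{remark}
A positive proportion cannot be improved to almost all of $\Gamma$ for every non-degenerate word. For example, $(X_1X_2)^2$ takes only square values. On the other hand, let $\alpha\geq Cq^{-\delta}$ and let $q$ be large. Then Theorem \ref{main} and the three-set theorem of \cite{Go,BNP} show that every element of $\Gamma$ is a product of three elements of $w(A_1,\dots,A_s)$.
\end{remark}

\begin{remark}
The proof of part (1) applies equally with $V=\mathbb A^1$, since a relation over $K$ descends to almost all members of the sequence. Let $P:\F_q^s\to\F_q^l$ have algebraically independent components of bounded degree, and suppose that it is not special over $\overline{\F}_q$. Then
$$|P(A_1\times\dots\times A_s)|\gtrsim q^l\quad\text{whenever}\quad|A_1|\cdots|A_s|\geq Cq^{s-\delta}.$$
This is a vector-valued form of Tao's theorem, valid in every characteristic but with a weaker exponent.
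\end{remark}

\begin{remark}
The exponent $\delta$ does not depend on the length of $w$, but it is very small, and the proof gives no explicit values for the constants. The argument does not cover the Suzuki and Ree groups, the alternating groups, or families of unbounded rank.
\end{remark}

\end{document}
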